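\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Degrees of Freedom of Multi-Source Relay Networks from a Geometric Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider layered Gaussian relay networks with $K$ source--destination pairs and time-varying channels.
We give a short proof that two hops and $L\geq K$ relays support $K$ degrees of freedom.
The sources neither precode nor know the channels.
All relays apply one explicit gain matrix whose entries are products of geometric sums.
Because a geometric sum telescopes, the interference has small rank, and the same identity shows that the desired signal has full rank.
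Both theorems of Jeon, Chung, and Jafar follow: the bound $\min\{K,K/2+L/(2(K-1))\}$ for $K$-$L$-$K$ networks, and the value $K$ for isotropic $K$-user $K$-hop networks with $K$ even.
\end{abstract}

\section{Introduction}
When the capacity of a multi-source network is out of reach, one asks for its degrees of freedom (DoF), the coefficient of $\log P$ in the sum capacity at high power $P$.
For the time-varying $K$-user interference channel, Cadambe and Jafar found the answer $K/2$ by interference alignment \cite{CJ}.

Jeon, Chung, and Jafar \cite{JCJ} studied how much more a network with relay layers can deliver.
For two hops with $L\geq K$ relays, their Theorem 1 gives
\begin{equation}
\min\left\{K,\frac{K}{2}+\frac{L}{2(K-1)}\right\}
\label{eq:jcj}
\end{equation}
DoF, by cancelling part of the interference and aligning the rest.
For $K$ hops with $K$ nodes per layer, $K$ even, and isotropic fading, their Theorem 2 gives $K$ DoF, by matching quantized channel matrices through their singular value decompositions; see also \cite{JCJ2}.
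Gou \emph{et al.} then showed that two hops and two relays suffice for $K=2$ \cite{Gou}.
Shomorony and Avestimehr obtained $K$ DoF with two hops and $K$ relays for every $K$ \cite{SA}, for channel laws with a density and a finite second moment.
Their scheme, aligned network diagonalization, is the simplest earlier route to the theorems of \cite{JCJ} that we know.
It precodes along monomials in the channel gains, solves for the coefficients of a larger family of monomials at the relays, and remodulates these along a third family.

The value $K$ is therefore known, and our contribution is a simpler proof.
\begin{itemize}
\item For $K$-$L$-$K$ networks with $L\geq K$, we achieve $K$ DoF, and hence (\ref{eq:jcj}), with no beamforming design.
The relay gains are given by one formula, (\ref{eq:gamma}), and both properties required of them are read off from
\begin{equation*}
(a-b)(a^{n-1}+a^{n-2}b+\cdots+b^{n-1})=a^n-b^n.
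\end{equation*}
The sources need no channel state information (CSI), and the channel law only has to be free of atoms.

\item For $K$-user $K$-hop networks with $K$ even, we repeat the two-hop scheme $K/2$ times.
No channel matching or quantization occurs, and isotropy is used only to make the cut-set bound finite.
\end{itemize}

The closest work is \cite{SA}, from which we take the idea that a matrix common to all relays should make the first hop resemble the inverse of the second.
Our rank count rests on the fact that a large box of exponents has a relatively small boundary, as do \cite{CJ} and \cite{SA}.
The geometric sum is the classical Bezoutian of $z^n$ and $1$, and Lemma \ref{lem:rank} is a displacement rank bound in the spirit of \cite{KKM}.
Relays have been used to compensate for sources without CSI in other topologies by Tian and Yener \cite{TY}.

\section{System Model}
We follow the model of \cite{JCJ}.
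Bold letters are matrices and vectors, $\dagger$ is the conjugate transpose, and $\|\cdot\|_F$ is the Frobenius norm.
For a block of scalars $a[1],\cdots,a[N]$, the corresponding column vector is $\bar{\mathbf{a}}$ and the corresponding diagonal matrix is $\bar{\mathbf{A}}$.

\subsection{Gaussian Relay Networks}
There are $M+1$ layers, with $K_m$ nodes in layer $m$.
Layer $1$ holds the $K\geq2$ sources and layer $M+1$ holds their $K$ destinations.
Hop $m$ leads from layer $m$ to layer $m+1$ and acts at time $t$ by
\begin{equation*}
\mathbf{y}_m[t]=\mathbf{H}_m[t]\mathbf{x}_m[t]+\mathbf{z}_m[t].
\end{equation*}
We write $x_{i,m}[t]$ and $y_{j,m}[t]$ for the components of the input and output.
The noise components are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$.
The channel gains are i.i.d. over links, hops, and time, and take any given complex value with probability zero.
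Gains, noise, and messages are mutually independent.
The relays are full duplex, and every node learns all gains causally.
The expected power of each node, averaged over time, is at most $P$.

Notice that \emph{a nonzero polynomial in finitely many channel gains is almost surely nonzero.}
Indeed, regard it as a polynomial in the last gain.
By induction its leading coefficient is almost surely nonzero.
Given the other gains it then has finitely many roots, which the last gain avoids with probability one.

\subsection{Degrees of Freedom}
Source $k$ has a message $W_k$ of rate $R_k$ for destination $k$, and the messages are independent and uniform.
Let $C_\Sigma(P)$ be the supremum of $\sum_kR_k$ over the rates that can be delivered with vanishing error probability, and put
\begin{equation*}
d_\Sigma=\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\end{equation*}
Whenever we assert $d_\Sigma=K$, we prove that the limit exists.

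We use the point-to-point random coding theorem in the following form (see, e.g., \cite[Sec. 8.2]{TV}).
Let $\mathbf{y}=\mathbf{F}\mathbf{x}+\mathbf{z}$, where $\mathbf{z}\sim\mathcal{CN}(\mathbf{0},\mathbf{I})$ and $\mathbf{F}$ are independent of each other and i.i.d. over channel uses, and the receiver knows $\mathbf{F}$.
Then every rate below $\E\log\det(\mathbf{I}+P\mathbf{F}\mathbf{F}^\dagger)$ is achievable with average power $P$ per input component and no CSI at the transmitter.

\section{Achievability for $K$-$L$-$K$ Networks}
Here $M=2$ and, as in \cite{JCJ}, there are $L\geq K$ relays.
We use $K$ of them and keep the others silent, so both hops are $K\times K$.

\subsection{Interference Cancellation up to Small Rank}
Fix an integer $n>2K^2$ and divide time into blocks of length
\begin{equation*}
N=n^{K^2}.
\end{equation*}
What the relays hear in one block, they forward in the next.
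Let $\mathbf{A}_t=(a_{ji}[t])$ be the first-hop matrix in slot $t$ of the former block, and let $\mathbf{G}_s=(g_{kj}[s])$ be the second-hop matrix in slot $s$ of the latter, where $1\leq s,t\leq N$.
Almost surely $\det\mathbf{G}_s\neq0$, and we put $\mathbf{B}_s=(b_{ji}[s])=\mathbf{G}_s^{-1}$.

\subsubsection{Relay gains}
Let $\phi(a,b)=\sum_{\ell=0}^{n-1}a^\ell b^{n-1-\ell}$, so that
\begin{equation}
(a-b)\phi(a,b)=a^n-b^n.
\label{eq:tele}
\end{equation}
Define the $N\times N$ gain matrix $\mathbf{\Gamma}=(\gamma[s,t])$ by
\begin{equation}
\gamma[s,t]=\prod_{j=1}^K\prod_{i=1}^K\phi\big(a_{ji}[t],b_{ji}[s]\big).
\label{eq:gamma}
\end{equation}

\subsubsection{Transmission scheme}
Each source sends the symbols of a point-to-point codeword, one per slot, regardless of the channels.
In slot $s$, relay $j$ sends
\begin{equation}
x_{j,2}[s]=c_s\sum_{t=1}^N\gamma[s,t]\,y_{j,1}[t].
\label{eq:relay}
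\end{equation}
The factor $c_s>0$ serves only to limit the power.
With $\eta=\max_t\|\mathbf{A}_t\|_F^2$, we take
\begin{equation*}
c_s^{-2}=KN(1+\eta)\Big(1+\sum_{t}|\gamma[s,t]|^2\Big).
\end{equation*}
The rule (\ref{eq:relay}) is causal, since its coefficients involve only $\mathbf{A}_1,\cdots,\mathbf{A}_N$ and the current matrix $\mathbf{G}_s$.

To check the power, let $p=\frac{1}{KN}\sum_t\E\|\mathbf{x}_1[t]\|^2$ be the mean source power in the block.
Given the channels, the Cauchy--Schwarz inequality bounds the expectation of $|x_{j,2}[s]|^2$ by
\begin{equation*}
\frac{\sum_t\big(\eta\E\|\mathbf{x}_1[t]\|^2+1\big)}{KN(1+\eta)}\leq\frac{\eta p+1}{1+\eta}.
\end{equation*}
The law of $\eta$ is the same in every block, and $p$ averages to at most $P$ over the blocks.
Hence the relays obey the power constraint for all $P\geq1$.

The symbol $x_{i,1}[t]$ reaches destination $k$ in slot $s$ with coefficient $c_s\gamma[s,t](\mathbf{G}_s\mathbf{A}_t)_{ki}$.
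Since
\begin{equation*}
\mathbf{G}_s\mathbf{A}_t=\mathbf{I}_K+\mathbf{G}_s(\mathbf{A}_t-\mathbf{B}_s),
\end{equation*}
the block received by destination $k$ is
\begin{equation}
\bar{\mathbf{y}}_{k,2}=\mathbf{C}\mathbf{\Gamma}\bar{\mathbf{x}}_{k,1}+\sum_{i,j=1}^K\mathbf{C}\bar{\mathbf{G}}_{kj}\mathbf{D}_{ji}\bar{\mathbf{x}}_{i,1}+\bar{\mathbf{w}}_k,
\label{eq:io}
\end{equation}
where $\mathbf{C}=\diag(c_1,\cdots,c_N)$ and the $(s,t)$ entry of $\mathbf{D}_{ji}$ is
\begin{equation}
\big(a_{ji}[t]-b_{ji}[s]\big)\gamma[s,t].
\label{eq:D}
\end{equation}
The vector $\bar{\mathbf{w}}_k$ is the forwarded relay noise plus the destination's own noise.
Given the channels, it is $\mathcal{CN}(\mathbf{0},\mathbf{Q}_k)$ and independent of the source signals, where $\mathbf{Q}_k\succeq\mathbf{I}_N$ does not depend on $P$.

\subsection{DoF of $K$-$L$-$K$ networks}
Two lemmas show that the middle term of (\ref{eq:io}) occupies few dimensions, while the first term occupies all $N$.

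\begin{lemma}\label{lem:rank}
For all $i$ and $j$, $\rank\mathbf{D}_{ji}\leq2N/n$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:tele}), the entry (\ref{eq:D}) equals
\begin{equation*}
\big(a_{ji}[t]^n-b_{ji}[s]^n\big)\prod_{(j',i')\neq(j,i)}\phi\big(a_{j'i'}[t],b_{j'i'}[s]\big).
\end{equation*}
Multiplying out gives $2n^{K^2-1}=2N/n$ terms.
Each is a function of $s$ times a function of $t$, and so defines a matrix of rank at most one.
\end{IEEEproof}

\begin{lemma}\label{lem:inv}
The matrix $\mathbf{\Gamma}$ is almost surely invertible.
\end{lemma}
\begin{IEEEproof}
After multiplication by a power of $\prod_s\det\mathbf{G}_s$, the determinant of $\mathbf{\Gamma}$ is a polynomial in the channel gains.
It thus suffices to find one choice of complex matrices $\mathbf{A}_t$ and invertible $\mathbf{B}_s$ with $\det\mathbf{\Gamma}\neq0$.

Exactly $N$ matrices of size $K\times K$ have only $n$-th roots of unity as entries.
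Let $\mathbf{A}_t=\mathbf{B}_t$ be the $t$-th of them.
For distinct $n$-th roots of unity $a$ and $b$, (\ref{eq:tele}) gives $\phi(a,b)=0$, whereas $\phi(a,a)=na^{n-1}\neq0$.
So (\ref{eq:gamma}) defines a diagonal matrix with nonzero diagonal.
A small perturbation makes every $\mathbf{B}_s$ invertible and keeps $\det\mathbf{\Gamma}\neq0$.
\end{IEEEproof}

\begin{theorem}\label{th:KLK}
In a $K$-$L$-$K$ network with $L\geq K$, all pairs simultaneously achieve the rate $(1-o(1))\log P$.
In particular,
\begin{equation*}
d_\Sigma\geq K\geq\min\left\{K,\frac{K}{2}+\frac{L}{2(K-1)}\right\}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Put $r=N-2K^2N/n$ and fix $k$.
By Lemma \ref{lem:rank}, the columns of the $K^2$ matrices $\mathbf{C}\bar{\mathbf{G}}_{kj}\mathbf{D}_{ji}$ together span at most $N-r$ dimensions.
From the channels alone, by Gram--Schmidt, destination $k$ computes an $r\times N$ matrix $\mathbf{\Pi}$ with orthonormal rows that annihilates this span.
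It multiplies (\ref{eq:io}) by $(\mathbf{\Pi}\mathbf{Q}_k\mathbf{\Pi}^\dagger)^{-1/2}\mathbf{\Pi}$ and obtains
\begin{equation*}
\mathbf{F}\bar{\mathbf{x}}_{k,1}+\mathbf{z},\qquad
\mathbf{F}=(\mathbf{\Pi}\mathbf{Q}_k\mathbf{\Pi}^\dagger)^{-1/2}\mathbf{\Pi}\mathbf{C}\mathbf{\Gamma},
\end{equation*}
where $\mathbf{z}\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_r)$ is independent of the channels.
The other sources have disappeared.
The matrix $\mathbf{F}$ does not depend on $P$, and by Lemma \ref{lem:inv} it almost surely has rank $r$.

Different source blocks meet disjoint sets of gains and noise samples, so $(\mathbf{F},\mathbf{z})$ is i.i.d. over blocks.
The delay of one block is negligible for long codes.
Hence pair $k$ achieves every rate per slot below
\begin{equation*}
\rho_k(P)=\frac1N\E\log\det(\mathbf{I}_r+P\mathbf{F}\mathbf{F}^\dagger).
\end{equation*}
The log-determinant is nonnegative, and its ratio to $\log P$ tends almost surely to $r$.
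By Fatou's lemma,
\begin{equation*}
\liminf_{P\to\infty}\frac{\rho_k(P)}{\log P}\geq\frac rN=1-\frac{2K^2}{n}.
\end{equation*}
The same relay operation serves every $k$, and $n$ is arbitrarily large.
This proves the theorem.
\end{IEEEproof}

\begin{remark}\label{rem:conv}
For any number of hops, the cut-set bound at the destinations gives
\begin{equation}
C_\Sigma(P)\leq K\log(1+K_MP)+K\E\log(1+\|\mathbf{H}_M\|_F^2).
\label{eq:cut}
\end{equation}
To verify this, let $W$, $S$, and $Y$ collect all messages, gains, and destination outputs of a code, and let $p_t=\E(\|\mathbf{x}_M[t]\|^2\mid S)$.
The noise of the last hop is independent of $W$, $S$, and the inputs of that hop.
Since a Gaussian maximizes entropy at a given power,
\begin{equation*}
I(W;Y\mid S)\leq K\sum_t\E\log\big(1+\|\mathbf{H}_M[t]\|_F^2\,p_t\big).
\end{equation*}
Now (\ref{eq:cut}) follows from Fano's inequality, the bound $1+uv\leq(1+u)(1+v)$ for $u,v\geq0$, and Jensen's inequality over $S$ and $t$.
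Thus $d_\Sigma=K$ in Theorem \ref{th:KLK} whenever the expectation in (\ref{eq:cut}) is finite.
\end{remark}

We close the section by comparing this proof with that of \cite{SA}.
Let $\mathbf{T}$ and $\tilde{\mathbf{T}}$ tabulate, slot by slot, the monomials with exponents below $n$ in the entries of $\mathbf{A}_t$ and of $\mathbf{B}_s$.
The relay matrix of \cite{SA} is $\tilde{\mathbf{T}}\mathbf{T}^{-1}$, and it is analyzed by following precoded streams from a smaller family of monomials into this one.
Our matrix is $\tilde{\mathbf{T}}\mathbf{J}\mathbf{T}^T$, where the permutation $\mathbf{J}$ reverses the exponents.
It does not recover the monomial coefficients of the received signal, but its entries factor as in (\ref{eq:gamma}), so cancellation can be checked entry by entry.
This removes the source precoders, the bookkeeping of streams and directions, and the inversion of $\mathbf{T}$.
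The moment assumption that bounds the precoders' power goes with them.
The lemma on determinants of monomial matrices is replaced by one point at which $\mathbf{\Gamma}$ is diagonal.
On the other hand, the block length remains exponential in $K^2$, and we do not treat constant channels, which are covered in \cite{SA} but lie outside the model of \cite{JCJ}.

\section{Achievability for $K$-user $K$-hop Networks}
Now let $K$ be even, $M=K$, and $K_m=K$ for all $m$.

\subsection{Concatenation of Two-Hop Schemes}
Split the network at its odd layers into $K/2$ networks of type $K$-$K$-$K$, and run the code of Theorem \ref{th:KLK} on each.
Node $k$ of every intermediate odd layer decodes $W_k$ at the end of one code frame and acts as its source in the next.
Each layer hears only the preceding one, so the stages run concurrently without disturbing each other.

A sequence of $J$ messages per source crosses the network in $J+K/2-1$ frames.
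The probability of any error is at most $JK/2$ times that of the two-hop code.
Letting first the frame length and then $J$ grow, we obtain the rates of Theorem \ref{th:KLK} from end to end.

\subsection{DoF of $K$-user $K$-hop networks}
\begin{theorem}\label{th:Khop}
A $K$-user $K$-hop network with $K$ nodes per layer and $K$ even has $d_\Sigma\geq K$.
If the density of $\mathbf{H}_m$ depends only on $\|\mathbf{H}_m\|_F$, then $d_\Sigma=K$.
\end{theorem}
\begin{IEEEproof}
The concatenated scheme gives the lower bound.
For the upper bound, by (\ref{eq:cut}) it is enough to show that $\E\|\mathbf{H}_M\|_F^2<\infty$.
Maxwell's theorem states that two independent real random variables with a rotation-invariant joint law are centered Gaussian \cite[Ch. 13]{Kal}.
It applies to the real parts of any two entries of $\mathbf{H}_M$, because rotating these two coordinates preserves the Frobenius norm.
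It applies equally to the imaginary parts.
Hence every entry has a finite second moment.
\end{IEEEproof}

Theorems \ref{th:KLK} and \ref{th:Khop} contain Theorems 1 and 2 of \cite{JCJ}, respectively, with no added hypothesis.

\end{document}
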